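\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\def\bE{\mathbb{E}}
\def\bN{\mathbb{N}}
\def\bP{\mathbb{P}}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\def\kS{\mathfrak{S}}
\def\w{\omega}
\def\e{\varepsilon}
\def\slab{\mathbf{s}}
\def\zvec{\mathbf{z}}
\def\Zvec{\mathbf{Z}}
\def\Ospace{\mathbf{\Omega}}
\def\Sh{\mathsf{H}}
\def\HS{H_{q,\bP}^{S}}
\def\Hplus{H_{q,\bP}^{S,+}}
\def\ri{\mathrm{ri}}

\begin{document}

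\title[Equality of averaged and quenched rates for RWDRE]
{Equality of averaged and quenched rate functions for random walk
in a dynamic random environment: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{60K37, 60F10, 82C41.}
\keywords{Random walk, dynamic random environment, large deviations,
empirical process, specific relative entropy.}

\begin{abstract}
For a random walk with bounded steps in an environment that is independent in
time and stationary in space, Rassoul-Agha, Sepp\"al\"ainen and Yilmaz
characterized the velocities at which the averaged and quenched rate functions
agree. One of their conditions is that a specific relative entropy of the
environment vanishes. We give a short proof of their theorem and remove its
exponential moment hypothesis. The proof computes the level-3 quenched rate
function: it equals the averaged one where this entropy vanishes, and it is
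infinite elsewhere. The computation takes two elementary estimates, a first
moment bound and a one-sided martingale inequality.
\end{abstract}

\maketitle

\section{Introduction}

We begin with the question and the idea of the proof. The model, the point of
view of the particle and the notation come next, and a plan of the paper closes
the section.

\subsection{Background}

A random walk in a dynamic random environment (RWDRE) can reach an atypical
velocity $\xi$ by taking unusual steps in a typical environment, or with help
from an unusual environment. The quenched rate $I_{1,q}(\xi)$ allows only the
first mechanism, and the averaged rate $I_{1,a}(\xi)$ allows both.
Rassoul-Agha, Sepp\"al\"ainen and Yilmaz \cite{RSY17} gave three
characterizations of the equality $I_{1,a}(\xi)=I_{1,q}(\xi)$ in terms of the
optimal averaged strategy $\mu^\xi$. One of them says that $\mu^\xi$ spends no
entropy per unit time on the environment. Their result
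\cite[Theorem 3.12]{RSY17} is the theorem we reprove. It appears below as
Theorem \ref{thm:main}.

The starting point, there and here, is the level-3 quenched large deviation
principle (LDP) of \cite{RSY13}, whose rate function is the lower
semicontinuous regularization of an entropy. In \cite{RSY17} this
regularization is not computed, and the implications are proved by different
methods. These include the level-3 averaged LDP together with a conditional
law of large numbers, a quenched lower bound based on ergodic Markov chains,
the fractional moment method of \cite{CV06}, and the two-sided concentration
inequality of \cite{LW09}. The last of these requires an exponential moment.

It turns out to be shorter to compute the regularization. Let $\mu$ be a
stationary law of the environment and the steps as seen from the particle, and
consider the relative entropy of the first $n$ time levels of its environment.
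\begin{itemize}
\item If the environment of $\mu$ is absolutely continuous, this entropy is
$O(\log n)$, because the walk has only polynomially many places to go in $n$
steps. The bound is uniform, so it survives regularization.
\item If this entropy is $o(n)$, then the environment of $\mu$ cannot raise a
quenched free energy, because free energies have sub-Gaussian upper tails.
\end{itemize}
These two facts determine the quenched rate function, and the theorem then
follows in a few lines. None of the four tools listed above is needed, and no
result of \cite{RSY17} is used in the proofs.

\subsection{The model}

Let $d\ge1$, let $\cR\subset\bZ^d$ be a finite set with $|\cR|\ge2$, and let
$\cP$ be the simplex of probability vectors on $\cR$. An environment is a point
$\w=(\w_{i,x})$ of $\Omega=\cP^{\bZ\times\bZ^d}$, and
$\bar\w_i=(\w_{i,x})_{x\in\bZ^d}$ is its level at time $i$. Under $\bP$ the
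levels are i.i.d., and their common law $\bP_s$ is invariant under translations
of $\bZ^d$. Nothing else is assumed about spatial dependence.

Under the quenched law $P_0^\w$ the walk starts from $X_0=0$. Given its past,
it makes the step $Z_{i+1}=X_{i+1}-X_i=z$ with probability $\w_{i,X_i}(z)$. The
joint law of $\w$ and $\Zvec=(Z_i)_{i\ge1}$ is
$P_0=\bP(d\w)P_0^\w(d\zvec)$, a measure on the compact metrizable space
$\Ospace=\Omega\times\cR^\bN$. The corresponding expectations are $\bE$,
$E_0^\w$ and $E_0$, and $E^\mu$ is expectation under a measure $\mu$. We
discard impossible steps, so that $\hat q(z)=\bE[\w_{0,0}(z)]>0$ on $\cR$. The
quenched results assume, as in \cite{RSY17}, that
\be\label{ell}
\max_{z\in\cR}\bE\bigl[|\log\w_{0,0}(z)|^p\bigr]<\infty
\quad\text{for some }p>d+1.
\ee
Let $\cD$ be the convex hull of $\cR$ and $\ri(\cD)$ its relative interior.
Let $D_n$ be the set of sums of $n$ elements of $\cR$, with $D_0=\{0\}$. Then
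$|D_n|=O(n^d)$.

\subsection{The point of view of the particle and slab variables}
\label{ss:slab}

Put $(T_{j,y}\w)_{i,x}=\w_{i+j,x+y}$. The continuous map
$S(\w,\zvec)=(T_{1,z_1}\w,(z_{i+1})_{i\ge1})$ follows the particle for one
step, and the empirical process is
\[
L_n^\infty=\frac1n\sum_{k=0}^{n-1}\delta_{S^k(\w,\Zvec)}.
\]
It lies in the compact space $\cM_1$ of probability measures on $\Ospace$ with
the weak topology. The $S$-invariant measures form a closed convex subset
$\cM_S$. We write $\mu_\Omega$ for the $\Omega$-marginal of $\mu$ and
$Z_{i,j}=(Z_i,\dots,Z_j)$. For $0\le n\le\infty$, set
\[
\kS_n=\sigma\{\bar\w_i:0\le i<n\}\qquad\text{and}\qquad
\cA_n=\sigma\{\bar\w_i,Z_{i+1}:0\le i<n\}.
\]
Call $f$ local if it depends on finitely many levels and steps. Then
$f\circ S^k$ is $\cA_m$-measurable for suitable $k,m\in\bN$. Hence an element
of $\cM_S$ is determined by its restrictions to the $\cA_n$, $n\in\bN$.

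Following \cite{RSY17}, define the slab variables
$\slab_j=(\bar\w_0,Z_1)\circ S^j$. Thus $\slab_j$ consists of level $j$,
recentered at $X_j$, and the step $Z_{j+1}$. Since the recentering can be
undone, $\cA_n=\sigma\{\slab_0,\dots,\slab_{n-1}\}$. On
$\Omega\times\cR^\bZ$ the map $S$ is invertible, and $(\slab_j)_{j\in\bZ}$ is a
homeomorphism onto $(\cP^{\bZ^d}\times\cR)^\bZ$ that turns $S$ into the shift.
So $\cM_S$ is in bijection with the stationary laws of slab sequences, and each
$\mu\in\cM_S$ has a unique invariant extension $\bar\mu$ to
$\Omega\times\cR^\bZ$.

Under $P_0$ the level $\bar\w_j$ is independent of $\cA_j$, while $X_j$ is
$\cA_j$-measurable. By translation invariance the slabs $(\slab_j)_{j\ge0}$ are
therefore i.i.d., with law $\lambda(d\eta,z)=\bP_s(d\eta)\,\eta_0(z)$.

\subsection{Notation for entropies}

The entropy of $\mu$ relative to $\nu$ on a $\sigma$-algebra $\cF$ is
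\be\label{DV}
H_\cF(\mu\,|\,\nu)=\sup\bigl\{E^\mu[g]-\log E^\nu[e^g]:
g\text{ bounded and $\cF$-measurable}\bigr\}.
\ee
We omit $\cF$ for measures on a finite set. We use three textbook facts
\cite[Chapters 5 and 6]{RS15}. Relative entropy obeys the chain rule. On a
compact metric space it is convex and weakly lower semicontinuous (l.s.c.) in
$\mu$. Finally, the entropy of $n$ terms of a stationary sequence relative to
an i.i.d.\ sequence is superadditive in $n$.

Three entropies are attached to $\mu\in\cM_S$:
\begin{align}
h(\mu\,|\,P_0)&=\lim_{n\to\infty}\frac1nH_{\cA_n}(\mu\,|\,P_0)
=\sup_{n\ge1}\frac1nH_{\cA_n}(\mu\,|\,P_0),\label{h}\\
h_\kS(\mu_\Omega\,|\,\bP)&=\lim_{n\to\infty}\frac1n
H_{\kS_n}(\mu_\Omega\,|\,\bP),\label{henv}\\
H_q(\mu)&=E^{\bar\mu}\Bigl[H\bigl(\bar\mu(Z_1=\cdot\mid\w,Z_{-\infty,0})
\,\big|\,\w_{0,0}\bigr)\Bigr].\label{Hq}
\end{align}
Superadditivity justifies \eqref{h}. The limit in \eqref{henv} exists by
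Proposition \ref{prop:dec}. (In \cite{RSY17}, $\kS_n$ and $h_\kS$ are written
$\kS_{0,n}$ and $h_{\kS_{0,\infty}}$.)

\subsection{Plan of the article}

Section \ref{sec:prev} states what we quote from the literature and credits
related work. Section \ref{sec:res} states the results in four groups, which
are proved in the same order:
\begin{itemize}
\item[(i)] the averaged rate function and its contraction
(Section \ref{sec:av});
\item[(ii)] the decomposition of the averaged rate function
(Section \ref{sec:dec});
\item[(iii)] the formula for the quenched rate function
(Section \ref{sec:qu});
\item[(iv)] the equality of the level-1 rate functions
(Section \ref{sec:eq}).
\end{itemize}
Appendix \ref{app} checks the hypothesis of the quoted quenched LDP.

\section{Previous results on large deviations}\label{sec:prev}

Under $P_0$ the steps are i.i.d.\ with law $\hat q$. By Cram\'er's theorem,
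$X_n/n$ satisfies an LDP with rate function
\[
I_{1,a}(\xi)=\sup_{\rho\in\bR^d}\{\langle\rho,\xi\rangle-\log\phi_a(\rho)\},
\qquad
\phi_a(\rho)=\sum_{z\in\cR}\hat q(z)e^{\langle\rho,z\rangle}.
\]
This function is finite on $\cD$. For $\xi\in\ri(\cD)$ there is a
$\rho\in\partial I_{1,a}(\xi)$, and any such $\rho$ satisfies
\be\label{rho}
I_{1,a}(\xi)=\langle\rho,\xi\rangle-\log\phi_a(\rho)
\qquad\text{and}\qquad\nabla\log\phi_a(\rho)=\xi
\ee
by \cite[Theorems 23.4 and 23.5]{Roc70}.

For the quenched LDP, define two functions on $\cM_1$. Let $\HS(\mu)=H_q(\mu)$
if $\mu\in\cM_S$ and $\mu_\Omega\ll\bP$. Let $\Hplus(\mu)=H_q(\mu)$ if
$\mu\in\cM_S$ and $\mu_\Omega\ll\bP$ on $\kS_\infty$. Both functions are
$\infty$ at all other measures, so $\Hplus\le\HS$. Convex conjugates are taken
in the duality with continuous functions on $\Ospace$. In particular, the
double conjugate of either function is its largest convex l.s.c.\ minorant.

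\begin{theorem}[{\cite[Sections 3 and 4]{RSY13}}]\label{thm:RSY}
Suppose that for all $z,z'\in\cR$ the function $g=|\log\w_{0,0}(z')|$ is
integrable and satisfies
\be\label{classL}
\lim_{\e\to0}\,\limsup_{n\to\infty}\,\max_{0\le i\le n,\ x\in D_i}\,
\frac1n\sum_{0\le j\le\e n}g\circ T_{i+j,x+jz}=0\qquad\bP\text{-a.s.}
\ee
Then, for $\bP$-a.e.\ $\w$, the laws of $L_n^\infty$ under $P_0^\w$ satisfy an
LDP with rate function $I_{3,q}=(\HS)^{**}$.
\end{theorem}

The ergodicity required in \cite{RSY13} holds here because the levels are
i.i.d., and Lemma \ref{lem:L} shows that \eqref{ell} implies \eqref{classL}.
By the contraction principle, the quenched rate function of $X_n/n$ is
\be\label{qcontr}
I_{1,q}(\xi)=\min\{I_{3,q}(\mu):\mu\in\cM_1,\ E^\mu[Z_1]=\xi\},
\qquad\xi\in\cD.
\ee
The minimum is attained by compactness and lower semicontinuity. By Varadhan's
lemma, for continuous $f$ the deterministic limit
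\be\label{Lambda}
\Lambda(f)=\lim_{n\to\infty}\frac1n\log
E_0^\w\Bigl[e^{\sum_{k=0}^{n-1}f\circ S^k}\Bigr]
\ee
exists $\bP$-a.s.\ and equals $I_{3,q}^*(f)$. Since $I_{3,q}$ is convex and
l.s.c.,
\be\label{dual}
I_{3,q}(\mu)=\sup\{E^\mu[f]-\Lambda(f):f\text{ continuous}\}.
\ee

Both equality and inequality of the level-1 rate functions occur. For
nearest-neighbor walks in uniformly elliptic i.i.d.\ environments, they agree
near the typical velocity when $d\ge3$ \cite{Yil09}, and they differ at nearby
atypical velocities when $d\le2$ \cite{YZ10}.

The formula in Theorem \ref{thm:formula} has precedents in other models.
Quenched rate functions that are infinite unless the environment has the right
statistics go back to \cite{Com89,Sep93}. The closest analogue is the quenched
LDP for words cut from a letter sequence by a light-tailed renewal process, due
to Birkner \cite{Bir08} and extended in \cite{BGH10}. There the quenched rate
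equals the annealed one if a specific relative entropy of the letters vanishes,
and is infinite otherwise. We do not use these results.

\section{Results}\label{sec:res}

Statements from \cite{RSY17} are numbered as in its arXiv version.

\subsection{The averaged rate function and its contraction}

Let $I_{3,a}(\mu)=h(\mu\,|\,P_0)$ on $\cM_S$ and $I_{3,a}=\infty$ elsewhere.
For $\xi\in\ri(\cD)$ take $\rho$ as in \eqref{rho}. Let $\mu^\xi$ be the
element of $\cM_S$ whose slabs are i.i.d.\ with law
$\phi_a(\rho)^{-1}e^{\langle\rho,z\rangle}\lambda(d\eta,z)$. Equivalently,
\be\label{mu}
\frac{d\mu^\xi}{dP_0}\Big|_{\cA_n}
=e^{\langle\rho,X_n\rangle-n\log\phi_a(\rho)},\qquad n\in\bN.
\ee
This is the measure of \cite{Yil09,RSY17}. By \eqref{rho} it has
$E^{\mu^\xi}[Z_1]=\xi$.

\begin{proposition}\label{prop:av}
\leavevmode
\begin{itemize}
\item[(a)] The laws of $L_n^\infty$ under $P_0$ satisfy an LDP with rate
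function $I_{3,a}$.
\item[(b)] If $\xi\in\ri(\cD)$ and $E^\mu[Z_1]=\xi$, then
$I_{3,a}(\mu)\ge I_{1,a}(\xi)$, with equality if and only if $\mu=\mu^\xi$.
\end{itemize}
\end{proposition}

These are Theorems 3.1 and 3.3 of \cite{RSY17}. Part (b) shows that $\mu^\xi$
does not depend on the choice of $\rho$. Part (a) explains the notation and is
not used afterwards.

\subsection{Decomposition of the averaged rate function}

The entropy that $\mu$ spends on the first $n$ steps, given the environment, is
\[
K_n(\mu)=E^\mu\Bigl[H\bigl(\mu(Z_{1,n}=\cdot\mid\kS_n)\,\big|\,
P_0^\w(Z_{1,n}=\cdot\,)\bigr)\Bigr].
\]
The next statement is \cite[Theorem 3.10]{RSY17}.

\begin{proposition}\label{prop:dec}
For $\mu\in\cM_S$ we have $K_n(\mu)/n\to H_q(\mu)$, the limit \eqref{henv}
exists, and
\be\label{dec}
h(\mu\,|\,P_0)=h_\kS(\mu_\Omega\,|\,\bP)+H_q(\mu).
\ee
\end{proposition}

\subsection{A formula for the quenched rate function}

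The following result is the new ingredient.

\begin{theorem}\label{thm:formula}
Assume \eqref{ell}. For every $\mu\in\cM_1$,
\be\label{formula}
I_{3,q}(\mu)=(\Hplus)^{**}(\mu)=
\begin{cases}
H_q(\mu)&\text{if }\mu\in\cM_S\text{ and }h_\kS(\mu_\Omega\,|\,\bP)=0,\\
\infty&\text{otherwise.}
\end{cases}
\ee
In particular, $I_{3,q}(\mu)=I_{3,a}(\mu)$ whenever $I_{3,q}(\mu)<\infty$.
\end{theorem}

The first equality in \eqref{formula} is \cite[Theorem 3.7]{RSY17}. Here it
comes out of the proof of the second.

\subsection{Equality of the level-1 rate functions}

\begin{theorem}[Main theorem]\label{thm:main}
Assume \eqref{ell} and let $\xi\in\ri(\cD)$. The following are equivalent:
\begin{itemize}
\item[(i)] $I_{1,a}(\xi)=I_{1,q}(\xi)$;
\item[(ii)] $I_{1,q}(\xi)=H_q(\mu^\xi)$;
\item[(iii)] $(\Hplus)^{**}(\mu^\xi)=H_q(\mu^\xi)$;
\item[(iv)] $h_\kS(\mu^\xi_\Omega\,|\,\bP)=0$.
\end{itemize}
\end{theorem}

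In \cite[Theorem 3.12]{RSY17}, the implication from (iv) to the other
statements carries the additional hypothesis that
$\bE[\w_{0,0}(z)^{-\delta}]<\infty$ for some $\delta>0$ and all $z\in\cR$. Our
proof also gives their description of the quenched minimizers
\cite[Theorem 3.15]{RSY17}.

\begin{corollary}\label{cor:min}
Assume \eqref{ell} and let $\xi\in\ri(\cD)$.
\begin{itemize}
\item[(a)] If \textup{(i)--(iv)} hold, then $\mu^\xi$ is the only minimizer in
\eqref{qcontr}.
\item[(b)] If $\mu^\xi_\Omega\ll\bP$ on $\kS_\infty$, then \textup{(i)--(iv)}
hold, and $\mu^\xi$ is also the only minimizer of $\Hplus$ among measures with
mean step $\xi$.
\end{itemize}
\end{corollary}

\subsection{Further remarks}

\subsubsection{The effect of the regularization}
Section 3.8.2 of \cite{RSY17} raises the problem of understanding the
difference $(\Hplus)^{**}(\mu)-H_q(\mu)$. By Theorem \ref{thm:formula} it is
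$0$ or $\infty$ at every $\mu\in\cM_S$ with $H_q(\mu)<\infty$. In particular,
$I_{1,a}(\xi)<I_{1,q}(\xi)$ always forces $I_{3,q}(\mu^\xi)=\infty$. This was
shown for spatially constant environments in \cite[Proposition 3.21]{RSY17}.

\subsubsection{Moments and absolute continuity}
The exponent $p>d+1$ serves only to make Theorem \ref{thm:RSY} available. The
rest of the argument needs only $p=2$. Our method does not decide whether
(i)--(iv) imply $\mu^\xi_\Omega\ll\bP$ on $\kS_\infty$, a question posed in
\cite[Section 3.8.3]{RSY17}.

\section{The averaged rate function and its contraction}\label{sec:av}

Part (a) follows the route of \cite{RSY17}. Part (b) is the classical entropy
identity for exponential tilts \cite{Csi75}.

\begin{proof}[Proof of Proposition \ref{prop:av}]
(a) Let $P'\in\cM_S$ have i.i.d.\ slabs with law $\lambda$. By the
Donsker--Varadhan theorem \cite[Chapter 6]{RS15}, the empirical process of an
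i.i.d.\ sequence in a Polish space satisfies an LDP whose rate is the specific
relative entropy at stationary laws and $\infty$ elsewhere. Apply this to
$(\slab_j)_{j\in\bZ}$ and contract along the continuous map
$(\slab_j)_{j\in\bZ}\mapsto(\w,\Zvec)$. By the bijection in Section
\ref{ss:slab}, this proves the claim under $P'$.

Since $P'=P_0$ on $\cA_\infty$, the two measures can be coupled so that only
the negative levels differ. The integrals of a bounded local function against
the two empirical processes then differ by a deterministic $O(1/n)$. The two
processes are thus exponentially equivalent, and they satisfy the same LDP
\cite[Theorem 4.2.13]{DZ10}.

(b) We may assume $\mu\in\cM_S$. Then $E^\mu[X_n]=n\xi$, so \eqref{mu} and
\eqref{rho} give
\[
H_{\cA_n}(\mu\,|\,P_0)=nI_{1,a}(\xi)+H_{\cA_n}(\mu\,|\,\mu^\xi).
\]
Divide by $n$ and take the supremum as in \eqref{h}. The result is at least
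$I_{1,a}(\xi)$. Equality holds exactly when $\mu=\mu^\xi$ on every $\cA_n$,
that is, when $\mu=\mu^\xi$.
\end{proof}

\section{Decomposition of the averaged rate function}\label{sec:dec}

As in \cite{RSY17}, this is the chain rule.

\begin{proof}[Proof of Proposition \ref{prop:dec}]
Let $\Sh(\,\cdot\mid\cdot\,)$ denote conditional Shannon entropy under
$\bar\mu$, and let $\kappa=E^\mu[|\log\w_{0,0}(Z_1)|]\in[0,\infty]$. By the
definitions and $S$-invariance,
\[
K_n(\mu)=n\kappa-\Sh(Z_{1,n}\mid\kS_n)\qquad\text{and}\qquad
H_q(\mu)=\kappa-\Sh(Z_1\mid\w,Z_{-\infty,0}).
\]
Reveal the steps one at a time and shift the $j$th term by $S^j$:
\[
\Sh(Z_{1,n}\mid\kS_n)=\sum_{j=0}^{n-1}\Sh(Z_{j+1}\mid\kS_n,Z_{1,j})
=\sum_{j=0}^{n-1}\Sh(Z_1\mid\bar\w_{-j},\dots,\bar\w_{n-j-1},Z_{-j+1,0}).
\]
The shift recenters the levels at $X_j$, which loses no information because
$Z_{1,j}$ is given. The terms lie in $[0,\log|\cR|]$. They are monotone in the
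conditioning, and by martingale convergence they tend to
$\Sh(Z_1\mid\w,Z_{-\infty,0})$ as $\min(j,n-j)\to\infty$. Hence
$n^{-1}\Sh(Z_{1,n}\mid\kS_n)$ has this finite limit, and
$K_n(\mu)/n\to H_q(\mu)$.

Let $\tilde P$ be the product of $\bP$ and the law of i.i.d.\ uniform steps in
$\cR$. By the chain rule,
\begin{align*}
H_{\cA_n}(\mu\,|\,\tilde P)&=H_{\kS_n}(\mu_\Omega\,|\,\bP)
+n\log|\cR|-\Sh(Z_{1,n}\mid\kS_n),\\
H_{\cA_n}(\mu\,|\,P_0)&=H_{\kS_n}(\mu_\Omega\,|\,\bP)+K_n(\mu).
\end{align*}
The slabs are i.i.d.\ under $\tilde P$ too, so the first line is superadditive,
and it shows that the limit \eqref{henv} exists. The second line then gives
\eqref{dec}.
\end{proof}

\section{A formula for the quenched rate function}\label{sec:qu}

Define
\[
\cK=\bigl\{\mu\in\cM_S:H_{\kS_m}(\mu_\Omega\,|\,\bP)\le\log|D_m|
\text{ for all }m\in\bN\bigr\}.
\]
This set is closed and convex, and $h_\kS(\mu_\Omega\,|\,\bP)=0$ on it because
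$|D_m|=O(m^d)$. The first lemma is a first moment bound over paths observed
every $m$ steps. The same coarse graining is used in \cite{CV06}.

\begin{lemma}\label{lem:count}
If $\mu\in\cM_S$ and $\mu_\Omega\ll\bP$ on $\kS_\infty$, then $\mu\in\cK$.
\end{lemma}

\begin{proof}
Let $g$ be bounded and $\kS_m$-measurable, and put
$c=\log|D_m|+\log\bE[e^g]$. Let
\[
M_k(\w)=\sum_{y_0,\dots,y_{k-1}}\exp\sum_{j=0}^{k-1}g(T_{jm,y_j}\w),
\]
where the outer sum is over sequences with $y_0=0$ and $y_j-y_{j-1}\in D_m$.
For each sequence the $k$ terms in the exponent are independent copies of $g$
under $\bP$. Hence $\bE[M_k]\le e^{ck}$ and $\bP(M_k>k^2e^{ck})\le k^{-2}$. By
Borel--Cantelli, $\limsup_k k^{-1}\log M_k\le c$ holds $\bP$-a.s. This event is
in $\kS_\infty$, so it also holds $\mu$-a.s.

One of the sequences is $y_j=X_{jm}$, so $\sum_{j<k}g\circ S^{jm}\le\log M_k$.
Also $k^{-1}\log M_k\le\|g\|_\infty+\log|D_m|$. Invariance and Fatou's lemma
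now give
\[
E^\mu[g]\le\limsup_{k\to\infty}E^\mu[k^{-1}\log M_k]
\le\log|D_m|+\log\bE[e^g].
\]
The claim follows from \eqref{DV}.
\end{proof}

The second lemma removes one level at a time, as is customary for directed
polymers \cite{CSY03,LW09} and as in \cite[Appendix D]{RSY17}. Since transition
probabilities are at most one, removing a level can only increase the partition
function. We can therefore use Maurer's one-sided argument \cite{Mau03}, which
needs only second moments.

\begin{lemma}\label{lem:conc}
Assume \eqref{ell}. Let $f\le0$ be bounded and $\cA_m$-measurable. For $n\ge m$
set
\[
F_n(\w)=\log E_0^\w\Bigl[e^{\sum_{k=0}^{n-m}f\circ S^k}\Bigr]
\quad\text{and}\quad
C=\max_{z\in\cR}\bE\bigl[(m\|f\|_\infty+|\log\w_{0,0}(z)|)^2\bigr].
\]
Then $\log\bE\bigl[e^{t(F_n-\bE[F_n])}\bigr]\le Cnt^2/2$ for all $t\ge0$.
\end{lemma}

\begin{proof}
The function $F_n$ is bounded and $\kS_n$-measurable. Fix $0\le i<n$ and write
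$e^{F_n}$ as a sum over $\zvec\in\cR^n$, with $x_i=z_1+\dots+z_i$. In each
term, level $i$ appears only in the factor $\w_{i,x_i}(z_{i+1})$ and in the at
most $m$ factors $e^{f\circ S^k}$ with $i-m<k\le i$. Call the product of these
factors $e^{-v(\zvec)}$ and the product of the others $w(\zvec)$. Then,
$\bP$-a.s., $w(\zvec)>0$ and
\[
e^{F_n}=\sum_\zvec w(\zvec)e^{-v(\zvec)},\qquad
0\le v(\zvec)\le m\|f\|_\infty+|\log\w_{i,x_i}(z_{i+1})|.
\]
Let $W=\sum_\zvec w(\zvec)$ and $\alpha=w/W$. Neither depends on $\bar\w_i$. By
Jensen's inequality, $\Delta_i=\log W-F_n$ satisfies
\[
0\le\Delta_i=-\log\sum_\zvec\alpha(\zvec)e^{-v(\zvec)}
\le\Bigl(\sum_\zvec\alpha(\zvec)v(\zvec)^2\Bigr)^{1/2}.
\]
Integrating out $\bar\w_i$ first gives $\bE[\Delta_i^2\mid\kS_i]\le C$. So
$Y_i=\bE[\Delta_i\mid\kS_{i+1}]$ satisfies $Y_i\ge0$ and
$\bE[Y_i^2\mid\kS_i]\le C$. Since $\log W$ does not depend on $\bar\w_i$, the
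martingale difference of $F_n$ is
\[
V_i=\bE[F_n\mid\kS_{i+1}]-\bE[F_n\mid\kS_i]=\bE[Y_i\mid\kS_i]-Y_i.
\]
For $y\ge0$ we have $e^{-y}\le1-y+y^2/2$. Therefore
\[
\bE[e^{tV_i}\mid\kS_i]\le e^{t\bE[Y_i\mid\kS_i]}
\bigl(1-t\bE[Y_i\mid\kS_i]+Ct^2/2\bigr)\le e^{Ct^2/2}.
\]
As $F_n-\bE[F_n]=\sum_{i<n}V_i$, successive conditioning finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Let $G(\mu)$ be the last expression in \eqref{formula}. Let $J=I_{3,a}$ on
$\cK$ and $J=\infty$ elsewhere. We show that
\be\label{chain}
G\le J\le(\Hplus)^{**}\le I_{3,q}\le G.
\ee

\textit{Step 1: the first three inequalities.}
On $\cK$ we have $J=H_q=G$ by \eqref{dec}. This gives $G\le J$ and, with Lemma
\ref{lem:count}, $J\le\Hplus$. The function $J$ is convex and l.s.c., because
$\cK$ is closed and convex and \eqref{h} is a supremum of convex l.s.c.\
functions. Hence $J\le(\Hplus)^{**}\le(\HS)^{**}=I_{3,q}$.

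\textit{Step 2: the last inequality.}
Let $\mu\in\cM_S$ satisfy $h_\kS(\mu_\Omega\,|\,\bP)=0$ and $H_q(\mu)<\infty$.
By \eqref{dual} we must show that
\be\label{goal}
E^\mu[f]-\Lambda(f)\le H_q(\mu)
\ee
for continuous $f$. The left side is continuous in the supremum norm, and it
does not change when $f$ is replaced by $f\circ S$ or a constant is added to
$f$. Local continuous functions are dense. So we may assume that $f\le0$ and
that $f$ is $\cA_m$-measurable.

Take $F_n$ and $C$ from Lemma \ref{lem:conc} and apply \eqref{DV} twice. First
apply it to the conditional law of $Z_{1,n}$ given $\kS_n$, relative to
$P_0^\w$, and average over $\mu$:
\[
(n-m+1)E^\mu[f]-K_n(\mu)\le E^\mu[F_n].
\]
Then apply it to $\mu_\Omega$ and $\bP$ with $g=t(F_n-\bE[F_n])$, $t>0$, and
use Lemma \ref{lem:conc}:
\[
E^\mu[F_n]\le\bE[F_n]+t^{-1}H_{\kS_n}(\mu_\Omega\,|\,\bP)+Cnt/2.
\]
(This is the usual passage from a sub-Gaussian bound to an entropy bound
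\cite{BG99}.) Combine the two lines, divide by $n$, and let $n\to\infty$. We
have $K_n(\mu)/n\to H_q(\mu)$ by Proposition \ref{prop:dec}, and
$\bE[F_n]/n\to\Lambda(f)$ by \eqref{Lambda} and bounded convergence. Thus
$E^\mu[f]-H_q(\mu)\le\Lambda(f)+Ct/2$. Letting $t\to0$ proves \eqref{goal}.

This establishes \eqref{chain} and hence \eqref{formula}. The last assertion of
the theorem follows from $I_{3,q}=J$.
\end{proof}

\section{Equality of the level-1 rate functions}\label{sec:eq}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\nu$ be any minimizer in \eqref{qcontr}. By Proposition \ref{prop:av}(b)
and Theorem \ref{thm:formula},
\be\label{nu}
I_{1,a}(\xi)\le I_{3,a}(\nu)\le I_{3,q}(\nu)=I_{1,q}(\xi).
\ee
Together with \eqref{dec} and \eqref{qcontr}, this gives
\be\label{sandwich}
H_q(\mu^\xi)\le I_{3,a}(\mu^\xi)=I_{1,a}(\xi)\le I_{1,q}(\xi)
\le I_{3,q}(\mu^\xi)=(\Hplus)^{**}(\mu^\xi).
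\ee
Now (iv) implies (iii) by \eqref{formula}. By \eqref{sandwich}, (iii) implies
(ii) and (ii) implies (i). Finally, if (i) holds, then equality holds
throughout \eqref{nu}, and Proposition \ref{prop:av}(b) gives $\nu=\mu^\xi$. So
$I_{3,q}(\mu^\xi)=I_{1,a}(\xi)<\infty$, and (iv) follows from \eqref{formula}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:min}]
Part (a) was just shown. In part (b), Lemma \ref{lem:count} gives (iv), and
then $\Hplus(\mu^\xi)=H_q(\mu^\xi)=I_{1,q}(\xi)$ by (ii). Any other $\mu$ with
mean step $\xi$ has $\Hplus(\mu)\ge I_{3,q}(\mu)>I_{1,q}(\xi)$ by
\eqref{formula} and part (a).
\end{proof}

\appendix

\section{The hypothesis of the quenched LDP}\label{app}

Condition \eqref{classL} is called membership in class $\cL$ in \cite{RSY13}.
It is derived from \eqref{ell} in \cite[Appendix A]{RSY17} by means of the
Fuk--Nagaev inequality. Truncation is enough.

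\begin{lemma}\label{lem:L}
If $g\ge0$ is a function of $\bar\w_0$ and $\bE[g^p]<\infty$ for some $p>d+1$,
then \eqref{classL} holds for every $z\in\cR$.
\end{lemma}

\begin{proof}
Choose $a<1$ with $ap>d+1$. Then
$\sum_{i\ge1}|D_i|\,\bP(g>(i/2)^a)<\infty$. By Borel--Cantelli, almost surely
for all large $n$, we have $g\circ T_{i,x}\le n^a$ whenever $0\le i\le2n$ and
$x\in D_i$. For $\e<1$ we may therefore replace $g$ by $g_n=\min(g,n^a)$ in
\eqref{classL}.

The terms of each sum are i.i.d. Since $e^y\le1+2y$ on $[0,1]$, we have
$\bE[e^{g_n/n^a}]\le e^{2\bE[g]/n^a}$. By Markov's inequality,
\[
\bP\Bigl(\sum_{0\le j\le\e n}g_n\circ T_{i+j,x+jz}
\ge2(\e n+1)\bE[g]+\e n\Bigr)\le e^{-\e n^{1-a}}.
\]
There are $O(n^{d+1})$ pairs $(i,x)$. A union bound and Borel--Cantelli show
that the upper limit in \eqref{classL} is almost surely at most
$\e(2\bE[g]+1)$. It is monotone in $\e$, so letting $\e\to0$ along a sequence
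completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bir08}
M.~Birkner.
\newblock Conditional large deviations for a sequence of words.
\newblock {\em Stochastic Process. Appl.}, 118(5):703--729, 2008.

\bibitem{BGH10}
M.~Birkner, A.~Greven, and F.~den Hollander.
\newblock Quenched large deviation principle for words in a letter sequence.
\newblock {\em Probab. Theory Related Fields}, 148(3-4):403--456, 2010.

\bibitem{BG99}
S.~G. Bobkov and F.~G\"otze.
\newblock Exponential integrability and transportation cost related to
logarithmic Sobolev inequalities.
\newblock {\em J. Funct. Anal.}, 163(1):1--28, 1999.

\bibitem{Com89}
F.~Comets.
\newblock Large deviation estimates for a conditional probability distribution.
Applications to random interaction Gibbs measures.
\newblock {\em Probab. Theory Related Fields}, 80(3):407--432, 1989.

\bibitem{CSY03}
F.~Comets, T.~Shiga, and N.~Yoshida.
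\newblock Directed polymers in a random environment: path localization and
strong disorder.
\newblock {\em Bernoulli}, 9(4):705--723, 2003.

\bibitem{CV06}
F.~Comets and V.~Vargas.
\newblock Majorizing multiplicative cascades for directed polymers in random
media.
\newblock {\em ALEA Lat. Am. J. Probab. Math. Stat.}, 2:267--277, 2006.

\bibitem{Csi75}
I.~Csisz\'ar.
\newblock $I$-divergence geometry of probability distributions and minimization
problems.
\newblock {\em Ann. Probab.}, 3(1):146--158, 1975.

\bibitem{DZ10}
A.~Dembo and O.~Zeitouni.
\newblock {\em Large deviations techniques and applications}.
\newblock Springer, Berlin, 2010. Corrected reprint of the second edition.

\bibitem{LW09}
Q.~Liu and F.~Watbled.
\newblock Exponential inequalities for martingales and asymptotic properties of
the free energy of directed polymers in a random environment.
\newblock {\em Stochastic Process. Appl.}, 119(10):3101--3132, 2009.

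\bibitem{Mau03}
A.~Maurer.
\newblock A bound on the deviation probability for sums of non-negative random
variables.
\newblock {\em J. Inequal. Pure Appl. Math.}, 4(1):Article 15, 2003.

\bibitem{RS15}
F.~Rassoul-Agha and T.~Sepp\"al\"ainen.
\newblock {\em A course on large deviations with an introduction to Gibbs
measures}.
\newblock American Mathematical Society, Providence, RI, 2015.

\bibitem{RSY13}
F.~Rassoul-Agha, T.~Sepp\"al\"ainen, and A.~Yilmaz.
\newblock Quenched free energy and large deviations for random walks in random
potentials.
\newblock {\em Comm. Pure Appl. Math.}, 66(2):202--244, 2013.

\bibitem{RSY17}
F.~Rassoul-Agha, T.~Sepp\"al\"ainen, and A.~Yilmaz.
\newblock Averaged vs.\ quenched large deviations and entropy for random walk
in a dynamic random environment.
\newblock {\em Electron. J. Probab.}, 22(57):1--47, 2017.
{\tt arXiv:1607.07000}.

\bibitem{Roc70}
R.~T. Rockafellar.
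\newblock {\em Convex analysis}.
\newblock Princeton University Press, Princeton, NJ, 1970.

\bibitem{Sep93}
T.~Sepp\"al\"ainen.
\newblock Large deviations for lattice systems. I. Parametrized independent
fields.
\newblock {\em Probab. Theory Related Fields}, 96(2):241--260, 1993.

\bibitem{Yil09}
A.~Yilmaz.
\newblock Large deviations for random walk in a space-time product environment.
\newblock {\em Ann. Probab.}, 37(1):189--205, 2009.

\bibitem{YZ10}
A.~Yilmaz and O.~Zeitouni.
\newblock Differing averaged and quenched large deviations for random walks in
random environments in dimensions two and three.
\newblock {\em Comm. Math. Phys.}, 300(1):243--271, 2010.

\end{thebibliography}

\end{document}
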